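\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}

\title{A short proof of the Conway--Guttmann formula\\
for $k$-convex polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We give a short proof of the formula for the semi-perimeter generating
function of $k$-convex polyominoes, $k\ge2$, which was conjectured by
Conway and Guttmann and first proved by Prellberg.  Convex polyominoes
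that need more than $k$ bends in the northeast direction are classified by
the first cell on their southwest boundary from which so many bends are
needed.  When this is the top cell of the leftmost column, a single bounce
path gives a telescoping sum.  Otherwise the cell determines a chain of
$k$ rectangles, whose corners cut the boundary into two independent
sequences of binary words.  One sequence is unrestricted and the other
encodes an ordered forest.  The only result on polyominoes that we assume
is the Delest--Viennot series.
\end{abstract}

\section{Introduction}

A \emph{polyomino} is a finite, nonempty, edge-connected union of unit
lattice squares, called \emph{cells}; translates are identified.  If all
its rows and columns are connected it is \emph{convex}, and its
\emph{semi-perimeter} is then its width plus its height.  A path of
adjacent cells is \emph{monotone} if it never uses two opposite
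directions, and it has a \emph{bend} wherever it turns.  We call a convex
polyomino \emph{$k$-convex} when $k$ bends always suffice to pass from one
of its cells to another along a monotone path that stays inside it.

This hierarchy is due to Castiglione and Restivo~\cite{CR}.  The full
convex class had been counted by Delest and Viennot~\cite{DV}.  The case
$k=1$ was solved by Castiglione, Frosini, Restivo and Rinaldi~\cite{CFRR},
and the case $k=2$ by Duchi, Rinaldi and Schaeffer~\cite{DRS}.
Boussicault, Rinaldi and Socci~\cite{BRS} counted the directed $k$-convex
polyominoes for all $k$, using bounce paths and ordered forests.  Brocchi,
Castiglione and Massazza~\cite{BCM} treated the two diagonal directions
separately, and showed that at most one of them can require more than two
bends; see also Beaton and Rinaldi~\cite{BR}.

From series data, Conway and Guttmann~\cite{CG} conjectured the generating
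function for general $k$.  Prellberg~\cite{Pr} proved their conjecture.
He splits a polyomino into a directed core and a tail of nested columns,
sums over five classes of cores, and solves a first-passage problem for a
pair of weighted lattice paths.  Here we cut up the boundary instead.  The
count then has two terms, each obtained by summing binomial series, and
all the algebra can be done by hand.

\subsection{Statement of the result}

Lattice points, and likewise cells, are ordered coordinatewise.  For a
convex polyomino $P$, let $D_{\NE}(P)$ be the least $m$ such that any two
cells $c\le c'$ of $P$ are joined in $P$ by a path of north and east steps
with at most $m$ bends.  Let $D_{\NW}(P)$ be the same quantity for the
mirror image of $P$.  Then $P$ is $k$-convex if and only if neither
exceeds $k$.

Let $Q_k(x)$ and $C(x)$ count $k$-convex and convex polyominoes, with $x$
marking semi-perimeter.  Delest and Viennot~\cite{DV} proved that
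\begin{equation}\label{eq:DV}
 C(x)=\frac{x^2(1-6x+11x^2-4x^3)}{(1-4x)^2}-\frac{4x^4}{(1-4x)^{3/2}}.
\end{equation}
The polynomials in the formula for $Q_k$ are given by
\begin{gather*}
 d_0=1,\qquad d_1=1-2x,\qquad d_i=(1-2x)d_{i-1}-x^2d_{i-2},\\
 r_0=2,\qquad r_1=1,\qquad r_i=r_{i-1}-xr_{i-2},\\
 p_k=(1-6x+7x^2+4x^3)d_k+x^2(1-4x+8x^2)d_{k-1}-2x^{k+2}.
\end{gather*}

\begin{theorem}\label{thm:main}
For all $k\ge2$,
\[
 Q_k(x)=\frac{x^2p_k}{(1-4x)^2d_k}-\frac{x^4r_k^2}{(1-4x)^{3/2}d_k}.
\]
\end{theorem}

We fix $k\ge2$ from now on.  All series are formal.

\subsection{Outline of the proof}

By symmetry it is enough to count the polyominoes with $D_{\NE}>k$.  In
Section~\ref{sec:frames} we remove eight steps from the boundary of such a
polyomino, which leaves four monotone paths forming a \emph{frame}.  The
condition $D_{\NE}>k$ says that the southwest path contains a
\emph{witness}, a point that has not passed the northeast path after $k$
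bounces.

There are two cases.  If the initial point of the southwest path is a
witness, we cut the frame along the bounce path from that point
(Section~\ref{sec:bounce}).  If not, the first witness is a corner of a
canonical closed trajectory with $2k+2$ corners.  The pieces of the frame
between these corners belong alternately to two \emph{strands}.  The
condition that there is no earlier witness involves only one strand, so
the generating function is a product (Section~\ref{sec:separation}).  We
evaluate its factors in Section~\ref{sec:strands} and add the two cases in
Section~\ref{sec:conclusion}.

Several ingredients have earlier sources.  The reduction to one direction
rests on the observation of~\cite{BCM} and is also the first step
of~\cite{Pr}.  From~\cite{Pr} we also take the parameter $t$, the device
of averaging over the two signs of $\sqrt x$, and the closing comparison
with $p_k$, $d_k$ and $r_k$.  The optimality of bounce paths appears
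in~\cite{BRS} and underlies the enumeration algorithm of~\cite{CG}.
Factoring a convex loop at a first exceptional point recalls the proof
of~\eqref{eq:DV} by Bousquet-M\'elou and Guttmann~\cite{BMG}.  Our closed
trajectories are discrete analogues of periodic orbits of chess
billiards~\cite{NT}, and our forests are related to those used for
directed and for periodic parallelogram polyominoes~\cite{BRS,BL}.  None
of these results is assumed below.

\section{Frames and the northeast degree}\label{sec:frames}

\begin{definition}[Frames]
Let $w,h\ge0$ be integers, and choose lattice points
\[
 L=(0,a),\qquad B=(b,0),\qquad R=(w,a'),\qquad T=(b',h)
\]
on the four sides of the box $[0,w]\times[0,h]$.  We call them
\emph{markers}.  A \emph{frame} consists of these data and four lattice
paths: $\nu$ from $L$ to $T$ and $\sigma$ from $B$ to $R$, with north and
east steps, and $\alpha$ from $L$ to $B$ and $\omega$ from $T$ to $R$,
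with south and east steps.  The paths may have length zero and may meet.
The frame has weight $x^{w+h}$, and it is \emph{open} if $\nu$ and
$\sigma$ are disjoint.
\end{definition}

Figure~\ref{fig:frame} shows a frame.  A \emph{line} will be a horizontal
or vertical line at a nonnegative integer coordinate.  We identify it with
that coordinate, and we compare only parallel lines.  For a vertical line
$u$, let $f(u)$ be the horizontal line through the first point of $\nu$ on
$u$.  For a horizontal line $u$, let $f(u)$ be the vertical line through
the first point of $\sigma$ on $u$.  Put $f(u)=\infty$ if there is no such
point, and $f(\infty)=\infty$.  The map $f$ is nondecreasing on each
family of lines.  Hence the \emph{bounce map} on points,
\[
 \phi(u\cap v)=f(u)\cap f(v),
\]
preserves order.  Every $p\in\alpha$ satisfies $p\le(b,a)\le\phi(p)$, and
therefore
\begin{equation}\label{eq:increasing}
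 p\le\phi(p)\le\phi^2(p)\le\cdots.
\end{equation}
A point lies \emph{under} $\omega$ if it is less than or equal to some
point of $\omega$.  A \emph{witness} is a lattice point $p\in\alpha$ such
that $\phi^k(p)$ lies under $\omega$.

Now let $P$ be a convex polyomino.  Its complement in its bounding
rectangle consists of four Ferrers diagrams, one at each corner.  If the
northwest diagram is empty, any two cells $c\le c'$ are joined by going
north and then east, so $D_{\NE}(P)\le1$.  The same bound holds if the
southeast diagram is empty.  Suppose that neither is empty, and place the
rectangle at $[-1,w+1]\times[-1,h+1]$.  Let $L$ be the northeast corner of
the top cell of the leftmost column, and $B$ that of the rightmost cell of
the bottom row.  Let $T$ be the southwest corner of the leftmost cell of
the top row, and $R$ that of the bottom cell of the rightmost column.
Take for $\nu$ and $\sigma$ the boundary of $P$ from $L$ to $T$ and from
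$B$ to $R$.  The boundary from $L$ to $B$ begins west, south and ends
east, north.  Delete these four steps and translate the rest by $(1,1)$ to
obtain $\alpha$.  Treat the boundary from $T$ to $R$ in the same way,
translating by $(-1,-1)$, to obtain $\omega$.  The result is an open
frame, the \emph{frame of $P$}, and $P$ has semi-perimeter $w+h+4$.

\begin{lemma}\label{lem:bends}
We have $D_{\NE}(P)>k$ if and only if the frame of $P$ has a witness.
\end{lemma}
\begin{proof}
Name each cell by its northeast corner.  A north--east path between cells
of $P$ cannot enter the southwest or northeast diagram, so we may fill in
these two diagrams.  Then column $u$ ends in row $f(u)$ and row $u$ ends
in column $f(u)$, where $\infty$ means that it reaches the side of the
rectangle.

Let $c\le c'$ be cells of $P$, and let $u$ be the column of $c$.  Regard a
path with at most $k$ bends as $k+1$ straight runs, possibly empty, in
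alternating directions.  If the first run from $c$ is vertical, then by
induction the $i$th run ends at or before $f^i(u)$.  The last run is
parallel to $f^k(u)$, so the path can reach $c'$ only if $c'$ is at or
before $f^k(u)$.  Conversely, suppose that it is, and make each run as
long as possible without passing $c'$.  One of the first $k$ runs ends in
the row or column of $c'$, and one more run reaches $c'$.  The same
argument applies when the first run is horizontal.  Thus more than $k$
bends are needed exactly when $c'$ exceeds $\phi^k(c)$ in both
coordinates, that is, when
\[
 \phi^k(c)\le c'-(1,1).
\]
By construction, the points of $\alpha$ are cells of $P$, and each cell of
$P$ is greater than or equal to one of them.  Likewise the points of
$\omega+(1,1)$ are cells of $P$, and each cell is less than or equal to
one of them.  Since $\phi$ preserves order, a pair $c,c'$ as above gives a
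witness.  Conversely, if $p\in\alpha$, $q\in\omega$ and $\phi^k(p)\le q$,
take $c=p$ and $c'=q+(1,1)$; then $c\le c'$ by~\eqref{eq:increasing}.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $E_k$ be the generating function of open frames with a witness.  Then
\[
 Q_k=C-2x^4E_k.
\]
\end{proposition}
\begin{proof}
Let $u\cap v$ be a witness, with $u$ vertical.  As $k\ge2$, both $f^2(u)$
and $f^2(v)$ are finite.  Hence
\[
 a\le f(u)\le a',\qquad b\le f(v)\le b'.
\]
Undo the two translations and restore the eight steps.  The inner lattice
points of the new arc from $L$ to $B$ are $(-1,a)$, $(b,-1)$, and points
less than or equal to $(b-1,a-1)$.  None of them lies on $\nu$, on
$\sigma$, or in the quadrant northeast of $(b',a')$, which contains the
new arc from $T$ to $R$.  The symmetric statement holds for that arc.  If
the frame is open, we therefore have a simple closed curve.  It crosses
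each row and column twice, so it bounds a convex polyomino with the given
frame.  By Lemma~\ref{lem:bends}, $x^4E_k$ counts the polyominoes with
$D_{\NE}>k$.

The inequality $a\le a'$ says that the leftmost column of such a polyomino
lies wholly below its rightmost column.  By reflection, the polyominoes
with $D_{\NW}>k$ have the same series, and their leftmost column lies
wholly above the rightmost.  The two classes are therefore disjoint.
\end{proof}

If $\nu$ and $\sigma$ have a common point $q$, then $\phi(q)\le q$ and
$L\le q$, so
\begin{equation}\label{eq:trapped}
 \phi^i(L)\le q\le T\qquad\text{for all }i.
\end{equation}
In particular, a frame in which $L$ is not a witness is automatically
open.  We may thus write
\begin{equation}\label{eq:split}
 E_k=U_k+V_k,
\end{equation}
where $U_k$ counts the open frames in which $L$ is a witness, and $V_k$
counts all frames that have a witness but in which $L$ is not one.

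In both cases we shall cut the closed walk $L\to T\to R\to B\to L$ into
pieces and write each piece as a word.  Each step is a horizontal or a
vertical letter.  We count the markers $L,R$ as additional horizontal
letters, and $T,B$ as additional vertical letters.  Suppose that a piece
contains at most one marker, and that its number of steps in each
direction is prescribed.  Then the order of its horizontal letters is
forced, and so is the order of its vertical letters.  The possible pieces
correspond to the shuffles of these two sequences, and a binomial
coefficient counts them.

\section{The bounce path from the leftmost column}\label{sec:bounce}

We first fix notation for the series.  Let $t\in x\mathbb Q[[x]]$ satisfy
$t=x(1+t)^2$, so that $1+t$ counts ordered trees by edges.  Put
\[
 z=t^k,\qquad \theta=\sqrt t,\qquad y=\frac{\theta}{1+t};
 \qquad\text{then}\qquad y^2=x,\qquad \sqrt{1-4x}=\frac{1-t}{1+t}.
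\]
For a Laurent series $F$ in $\theta$, let $\ev F$ be its even part, the
average of $F$ and its image under $(\theta,y)\mapsto(-\theta,-y)$.
Define $s_0=y$ and $s_{i+1}=x/(1-s_i)$.  Induction on $i$ gives the first
two of the formulas
\begin{equation}\label{eq:s}
\begin{gathered}
 s_i=y\,\frac{\theta+t^i}{1+\theta t^i},\qquad
 1-s_i=\frac{1+\theta t^{i+1}}{(1+t)(1+\theta t^i)},\\
 (1-s_i)^2-x=\frac{(1-t)(1-t^{2i+2})}{(1+t)^2(1+\theta t^i)^2},
\end{gathered}
\end{equation}
and the third follows from the second.

\begin{proposition}\label{prop:U}
The open frames in which $L$ is a witness have generating function
\[
 U_k=\frac{(1+t)^2z+4t^2z^2}{(1-4x)^{3/2}(1-t^2z^2)}.
\]
\end{proposition}
\begin{proof}
Put $L_i=\phi^i(L)$.  Since $L$ lies on the vertical line $0$ and the
horizontal line $f(0)=a$, we have $L_i=f^i(0)\cap f^{i+1}(0)$.  While it
is finite, $L_i$ is the first point on the line $f^i(0)$ of $\nu$ for even
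$i$, and of $\sigma$ for odd $i$.  The segments $L_{i-1}L_i$ run
alternately east and north.  All points of $\nu$ and $\sigma$ lie under
$\omega$, so $L$ is a witness exactly when $L_k$ is finite.  If every
$L_i$ is finite, the sequence is eventually constant and the frame is not
open; the converse is~\eqref{eq:trapped}.  Thus $U_k$ counts the frames
that have a last finite point $L_\ell$, with $\ell\ge k$.

Fix $\ell$, and let $m_i\ge1$ be the length of $L_{i-1}L_i$ for
$1\le i\le\ell$.  Cutting at $L_0,\ldots,L_\ell$ gives the following
pieces, which can be chosen independently.
\begin{itemize}
\item The piece from $L_0$ through $B$ to $L_1$ has $m_1$ horizontal and
$2a+1$ vertical letters, and its last letter is vertical.  There are
$\binom{m_1+2a}{m_1}$ choices.
\item For $1\le i<\ell$, the piece from $L_{i-1}$ to $L_{i+1}$ has $m_i$
steps parallel to $L_{i-1}L_i$ and $m_{i+1}$ other steps, and its last
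step is of the first kind.  There are $\binom{m_i-1+m_{i+1}}{m_{i+1}}$
choices.
\item The last piece joins $L_\ell$ to $L_{\ell-1}$ through $T$ and $R$.
Take $\ell$ even; the odd case is its transpose.  Put $m=m_\ell$.  The
point $L_{\ell+1}$ is infinite exactly when $R$ is lower than $L_\ell$,
that is, when $\omega$ has a south step starting at the height of
$L_\ell$.  Before this step come $i$ east steps and $2r+1$ vertical
letters, for some $i,r\ge0$.  After it come $m-1$ south steps and
$i+2j+1$ horizontal letters, namely $j$ east steps, $R$, and $i+j$ west
steps.
\end{itemize}
The frame has weight $x^{a+m_1+\cdots+m_\ell+i+j+r}$, so the last piece
contributes
\[
 \Theta_m=\sum_{i,j,r\ge0}x^{i+j+r}\binom{i+2r+1}{i}\binom{m+i+2j}{m-1}.
\]
To evaluate this, replace the second binomial coefficient by
$\zeta^{i+2j}$.  The sum becomes
\[
 \frac1{(1-x\zeta^2)\bigl((1-x\zeta)^2-x\bigr)}
 =\ev{\frac1{(1-y\zeta)(1-y-x\zeta)}}
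 =\sum_{n\ge0}\ev{\frac{s_0^{n+1}-s_1^{n+1}}{y(1-2y)}}\zeta^n.
\]
The first equality holds because $(1+y\zeta)(1+y-x\zeta)$ has even part
$1$, and the second because $(1-y)(s_0-s_1)=y(1-2y)$.  Now replace
$\zeta^n$ by $\binom{m+n}{m-1}$ again.  The binomial series gives
\begin{equation}\label{eq:step}
 x^m\sum_{n\ge0}\binom{m-1+n}{n}s_i^n=s_{i+1}^m,
\end{equation}
and hence
\[
 x^m\Theta_m=\ev{\frac{s_1^m-s_2^m}{y(1-2y)}}.
\]

Next we sum over $m_\ell,\ldots,m_2$ in turn.  By~\eqref{eq:step}, each
summation raises both subscripts of $s$ by one; the missing terms with
$n=0$ cancel.  For the first piece we use
\[
 \psi(s):=\sum_{a,m\ge0}x^a\binom{m+2a}{m}s^m=\frac{1-s}{(1-s)^2-x}.
\]
The frames with a given $\ell$ therefore contribute
$\ev{\bigl(\psi(s_\ell)-\psi(s_{\ell+1})\bigr)/\bigl(y(1-2y)\bigr)}$.
By~\eqref{eq:s},
\[
 \psi(s_\ell)=\frac{1+t}{1-t}
 \left(1+\frac{\theta(1+t)t^\ell+2t^{2\ell+2}}{1-t^{2\ell+2}}\right).
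\]
The sum over $\ell\ge k$ telescopes to
\[
 U_k=\frac{1+t}{(1-t)(1-t^2z^2)}
 \ev{\frac{(1+t)^2z}{1-2y}+\frac{2t^2z^2}{y(1-2y)}}.
\]
Finally, $1/(1-2y)$ has even part $1/(1-4x)$, and $1/(y(1-2y))$ has even
part $2/(1-4x)$.
\end{proof}

\section{Separation at the first witness}\label{sec:separation}

\begin{definition}[Circuits]
A \emph{circuit} in a frame is a pair of sequences of lines
$u_0,\ldots,u_k$ and $v_0,\ldots,v_k$, each alternating in direction, with
$u_0$ vertical and $v_0$ horizontal, such that
\begin{enumerate}[label=(\roman*)]
\item $u_0\cap v_0\in\alpha$ and $u_k\cap v_k\in\omega$;
\item for $1\le i\le k$, each of $u_{i-1}\cap u_i$ and $v_{i-1}\cap v_i$
lies on $\nu$ if its earlier line is vertical, and on $\sigma$ otherwise;
\item $v_{i-1}\le u_i$ and $u_{i-1}\le v_i$ for $1\le i\le k$.
\end{enumerate}
The circuit \emph{starts} at $u_0\cap v_0$.
\end{definition}

Equivalently, a circuit is a chain of $k$ rectangles, possibly degenerate,
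that runs from $\alpha$ to $\omega$, with northwest corners on $\nu$ and
southeast corners on $\sigma$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.62,font=\small]
\fill[gray!15] (1,2) rectangle (4,5);
\fill[gray!15] (4,5) rectangle (7,7);
\fill[gray!15] (7,7) rectangle (9,9);
\draw[gray!30] (0,0) grid (10,10);
\draw[dashed] (1,2) rectangle (4,5);
\draw[dashed] (4,5) rectangle (7,7);
\draw[dashed] (7,7) rectangle (9,9);
\begin{scope}[red!70!black,line width=2.2pt]
\draw (1,2)--(1,3)--(0,3)--(0,5)--(1,5);
\draw (4,2)--(5,2)--(5,3)--(7,3)--(7,5);
\draw (4,7)--(4,8)--(5,8)--(5,9)--(7,9);
\draw (9,7)--(10,7)--(10,8)--(9,8)--(9,9);
\end{scope}
\begin{scope}[blue!70!black,line width=.9pt]
\draw (1,2)--(1,1)--(2,1)--(2,0)--(3,0)--(3,1)--(4,1)--(4,2);
\draw (1,5)--(2,5)--(2,6)--(3,6)--(3,7)--(4,7);
\draw (7,5)--(8,5)--(8,6)--(9,6)--(9,7);
\draw (7,9)--(7,10)--(9,10)--(9,9);
\end{scope}
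\foreach \px/\py in {1/2,1/5,4/2,4/7,7/5,7/9,9/7,9/9}
  \fill (\px,\py) circle (4pt);
\foreach \px/\py in {0/4,3/0,10/8,8/10}
  \draw[fill=white] (\px,\py) circle (4.5pt);
\node[left=2pt] at (0,4) {$L$};   \node[below=2pt] at (3,0) {$B$};
\node[right=2pt] at (10,8) {$R$}; \node[above=2pt] at (8,10) {$T$};
\node[below=2pt] at (1,0) {$u_0$}; \node[below=2pt] at (4,0) {$v_1$};
\node[below=2pt] at (7,0) {$u_2$}; \node[below=2pt] at (9,0) {$v_3$};
\node[left=2pt] at (0,2) {$v_0$};  \node[left=2pt] at (0,5) {$u_1$};
\node[left=2pt] at (0,7) {$v_2$};  \node[left=2pt] at (0,9) {$u_3$};
\node at (1.5,.5) {$\alpha$};  \node at (2.5,6.5) {$\nu$};
\node at (7.5,3.5) {$\sigma$}; \node at (9.5,9.5) {$\omega$};
\node at (1.4,2.4) {$p$};
\end{tikzpicture}
\caption{\textbf{A frame with a circuit, for $k=3$.}  The eight black
points cut the frame into a first strand (thick) and a second strand
(thin).  The first strand is $W_0=101010$, $W_1=212211$, $W_2=32322$,
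$W_3=43443$.  It is primitive, and $p$ is the first witness on $\alpha$.}
\label{fig:frame}
\end{figure}

\begin{definition}[Strands]
A \emph{strand} is a sequence of words $W_0,\ldots,W_k$ in which $W_i$
consists of $n_i$ letters $i$ and $n_{i+1}$ letters $i+1$, in any order.
Here $n_1,\ldots,n_k\ge0$ are arbitrary, while $n_0=2j+1$ and
$n_{k+1}=2j'+1$ are odd.  Its weight is $x^{j+n_1+\cdots+n_k+j'}$.

The strand is \emph{tight} if each $W_i$ begins with $i+1$ and ends with
$i$.  In that case let $g_i(r)$ be the number of letters $i+1$ before the
$r$th letter $i$ of $W_i$.  This is a nondecreasing map from
$\{1,\ldots,n_i\}$ to $\{1,\ldots,n_{i+1}\}$ with $g_i(n_i)=n_{i+1}$.  Put
$G=g_k\circ\cdots\circ g_0$.  A tight strand is \emph{primitive} if
\begin{equation}\label{eq:primitive}
 G(r)+G(n_0-r)>n_{k+1}\qquad(0<r<n_0).
\end{equation}
\end{definition}

The $2k+2$ points in (i) and (ii) cut the frame into $2k+2$ pieces, and we
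take every second piece.  With the conventions $v_{-1}=u_0$ and
$u_{k+1}=v_k$, piece $i$ runs from $v_{i-1}\cap v_i$ to
$u_i\cap u_{i+1}$, for $0\le i\le k$.  Piece $0$ passes through $L$.
Piece $k$ passes through $T$ if $k$ is even and through $R$ if $k$ is odd.
The other pieces lie alternately on $\sigma$ and $\nu$.  In piece $i$,
write $i$ for each letter perpendicular to $u_i$ and $i+1$ for each letter
parallel to it.  This gives the \emph{first strand} of the circuit.  It
has $n_i=u_i-v_{i-1}$ for $1\le i\le k$ and $j=u_0$, while $j'$ is the
distance from $v_k$ to the top or right side of the box.  The remaining
pieces form the \emph{second strand}, defined by exchanging $u$ and $v$;
its first piece passes through $B$.

\begin{lemma}\label{lem:cut}
This is a weight-preserving bijection from frames with a distinguished
circuit to ordered pairs of strands.
\end{lemma}
\begin{proof}
The numbers $j,n_1,\ldots,n_k,j'$ of the two strands are the successive
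gaps between the lines of the circuit and the sides of the box.  They are
arbitrary nonnegative integers with sum $w+h$.  Once they are chosen, each
piece is an arbitrary shuffle of its horizontal and vertical letters.
\end{proof}

\begin{lemma}\label{lem:exists}
If the first witness $p$ on $\alpha$ is not $L$, then exactly one circuit
starts at $p$ and has a tight first strand.
\end{lemma}
\begin{proof}
If the first strand is tight, the last letters of $W_0,\ldots,W_{k-1}$,
the last letter of $W_k$, and the first letters of $W_1,\ldots,W_k$ say
respectively that
\begin{enumerate}[label=(\alph*)]
\item $u_{i+1}=f(u_i)$ for $0\le i<k$;
\item $f(u_k)=\infty$, and $v_k$ is the greatest line with
$u_k\cap v_k\in\omega$;
\item for $1\le i\le k$, the point $v_{i-1}\cap v_i$ is the last point of
its path on $v_i$; that is, $v_{i-1}$ is the greatest line with
$f(v_{i-1})\le v_i$.
\end{enumerate}
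These rules determine the circuit from $u_0$, which proves uniqueness.

For existence, write $p=u_0\cap v_0$.  A point of $\alpha$ due west of a
witness is also a witness.  So the point before $p$ is $p+(0,1)$, and
$v_0<a$.  Define $u_1,\ldots,u_k$ by (a); they are finite because $p$ is a
witness.  If $f(u_k)$ were finite, then $f^{k+1}(0)$ and hence $L_k$ would
be finite, and $L$ would be a witness.  So $f(u_k)=\infty$, the line $u_k$
meets $\omega$, and we can define $v_k$ by (b).  Since $p$ is a witness
and $p+(0,1)$ is not, the inequalities
\[
 f^i(v_0)\le v_i<f^i(v_0+1)
\]
hold for $i=k$.  Define $v_{k-1},\ldots,v_1$ by (c).  The inequalities
pass from $i$ to $i-1$, and for $i=1$ they show that the given $v_0$ also
satisfies (c).  Conditions (i) and (ii) now hold.  From
$v_0+1\le a\le u_1$ and $u_0\le b\le f(v_0)$ we obtain
\[
 v_{i-1}<f^{i-1}(v_0+1)\le u_i,\qquad u_{i-1}\le f^i(v_0)\le v_i,
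\]
which gives (iii) and shows that every $n_i$ is positive.  The step from
$p$ to $p+(0,1)$ and the rules (a)--(c) then supply the first and last
letters required for tightness.
\end{proof}

\begin{lemma}\label{lem:first}
Suppose that a circuit has a tight first strand.  Its starting point $p$
is a witness other than $L$, and $p$ is the first witness on $\alpha$ if
and only if the first strand is primitive.
\end{lemma}
\begin{proof}
By (ii), $\phi^k(p)\le u_k\cap v_k$, so $p$ is a witness.  The word $W_0$
begins with a north step, so $p\ne L$ and every earlier point of $\alpha$
has the form $(\xi,v_0+r)$, where $0\le\xi\le j$ and
$1\le r\le g_0(j+1)$.  We can read $f$ from the words:
\[
 f(\xi)=v_0+g_0(j+1+\xi),\qquad
 f(v_{i-1}+m)=v_i+g_i(m)\quad(1\le i<k,\ 1\le m\le n_i).
\]
Hence $f^{k-1}(v_0+r)=v_{k-1}+m$ and $f^k(\xi)=v_{k-1}+m'$, where
\[
 m=g_{k-1}\cdots g_1(r)\ \le\ m'=g_{k-1}\cdots g_0(j+1+\xi).
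\]
In $W_k$, the first $j'$ letters $k+1$ move towards the side of the box,
the next is the marker, and the last $j'$ move back.  Therefore
$f(v_{k-1}+m)$ equals $v_k+g_k(m)$ if $g_k(m)\le j'$, and is infinite
otherwise.  For the same reason, the points of the line $v_{k-1}+m'$ that
lie under $\omega$ are those up to the line
$v_k+\min\{j',\,n_{k+1}-g_k(m')\}$.  As $g_k(m)\le g_k(m')$ and
$n_{k+1}=2j'+1$, our point is a witness exactly when
$g_k(m)+g_k(m')\le n_{k+1}$, that is,
\[
 g_k\cdots g_1(r)+G(j+1+\xi)\le n_{k+1}.
\]
This fails for $\xi=j$, because $G(n_0)=n_{k+1}$.  For $\xi<j$, the lowest
point of $\alpha$ on the line $\xi$ has $r=g_0(j-\xi)$.  So an earlier
witness exists exactly when $G(j-\xi)+G(j+1+\xi)\le n_{k+1}$ for some
$0\le\xi<j$.  This is the negation of~\eqref{eq:primitive}, which is
symmetric under $r\mapsto n_0-r$.
\end{proof}

Let $\mathcal S_k$ and $\mathcal P_k$ be the generating functions of all
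strands and of primitive strands.  The three lemmas identify the frames
counted by $V_k$ with pairs consisting of a primitive strand and an
arbitrary strand.  Thus
\begin{equation}\label{eq:product}
 V_k=\mathcal P_k\,\mathcal S_k.
\end{equation}

\section{Enumeration of the strands}\label{sec:strands}

\begin{proposition}\label{prop:S}
The generating function of all strands is
\[
 \mathcal S_k=\frac{(1+t)^{k+3}(1+z)}{(1-t)(1-t^2z^2)}.
\]
\end{proposition}
\begin{proof}
There are $\binom{n_i+n_{i+1}}{n_i}$ choices for $W_i$.  Sum over $j'$,
then over $n_k,\ldots,n_1$, and finally over $j$, using in turn
\begin{gather*}
 \sum_{j'\ge0}x^{j'}\binom{n+2j'+1}{n}=\ev{\frac1{y(1-s_0)^{n+1}}},\\
 \sum_{m\ge0}\binom{n+m}{n}\frac{x^m}{(1-s_i)^{m+1}}
 =\frac1{(1-s_i)(1-s_{i+1})^{n+1}},\qquad
 \sum_{j\ge0}\frac{x^j}{(1-s_k)^{2j+2}}=\frac1{(1-s_k)^2-x}.
\end{gather*}
The product of the factors $1-s_i$ telescopes by~\eqref{eq:s}, and we get
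\[
 \mathcal S_k=\ev{\frac1{y\bigl((1-s_k)^2-x\bigr)}
 \prod_{i=0}^{k-1}\frac1{1-s_i}}
 =\frac{(1+t)^{k+3}}{(1-t)(1-t^2z^2)}
 \ev{\frac{(1+\theta)(1+\theta z)}{\theta}}.
\]
The last even part is $1+z$.
\end{proof}

\begin{proposition}\label{prop:P}
The generating function of primitive strands is
\[
 \mathcal P_k=\frac{x^k(1+t)^{k+1}}{1-t}.
\]
\end{proposition}
\begin{proof}
We read a strand from the middle outwards as the breadth-first code of a
forest.

\smallskip\noindent\emph{The blocks.}
Given a tight strand, put $\kappa_0=j+1$ and
$\kappa_{i+1}=g_i(\kappa_i)$.  Cut $W_i$ just after its $\kappa_i$th
letter $i$, so that its left part has $\kappa_i$ letters $i$ and
$\kappa_{i+1}$ letters $i+1$.  In the left part, call the letters $i+1$
\emph{parents} and the letters $i$ \emph{children}; in the right part,
exchange these names.  Read each part away from the cut.  List the left
parts of $W_k,\ldots,W_0$ and then the right parts of $W_0,\ldots,W_k$ as
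$Y_1,\ldots,Y_{2k+2}$, with subscripts taken modulo $2k+2$.

By tightness, each $Y_l$ is a possibly empty sequence of \emph{blocks},
where a block is a string of zero or more children followed by one parent.
By the position of the cuts, $Y_1,\ldots,Y_{k+1}$ begin with a child.  The
number of blocks of $Y_l$ equals the number of children in $Y_{l-1}$, with
two exceptions: $Y_{k+2}$ has one block fewer, and $Y_1$ has
$2G(j+1)-n_{k+1}$ blocks more.  This last number is odd.  It is positive
for a primitive strand, by~\eqref{eq:primitive} with $r=j$ if $j>0$, and
because $G(1)=n_{k+1}$ if $j=0$.  We consider only tight strands for which
it is positive, and we write it as $2e+1$.

\smallskip\noindent\emph{The forest.}
Generation $1$ consists of $2e+1$ roots.  The vertices of generation $l$,
from left to right, take the first unused blocks of $Y_l$, and each
receives as many children as its block contains.  There is one exception:
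the first vertex of generation $k+2$ takes no block and remains a leaf.
By the counts above, no $Y_l$ runs out of blocks.  We obtain a finite
ordered forest of $2e+1$ trees.  Its leftmost branch, which starts at the
first root and always passes to the first child, has exactly $k+1$ edges.

Conversely, take any ordered forest with an odd number of trees and such a
leftmost branch.  Go through its generations in order, and append the
block of each vertex of generation $l$ to $Y_l$, omitting the leaf at the
end of that branch.  The resulting words have the properties listed above.
They therefore join up to form a tight strand, which is cut at these
junctions and returns the given forest.  So these forests are in bijection
with the strands in which every block is used.

\smallskip\noindent\emph{Every block is used exactly when the strand is
primitive.}
Suppose that $W_0$ has been read rightwards as far as its $r$th letter
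$0$; initially $r=j+1$.  Reading continues in the right parts of
$W_1,\ldots,W_k$, until the first $G(r)$ letters $k+1$ of $W_k$ lie to the
left of the reading position.  The roots stand for the middle $2e+1$
letters $k+1$, so $W_k$ is next read leftwards as far as its $G(r)$th
letter $k+1$ from the right end.  The left parts of $W_{k-1},\ldots,W_0$
follow.  Afterwards, the $r'$th letter $0$ lies to the right of the left
reading position in $W_0$ exactly when $G(r')>n_{k+1}-G(r)$.  The
exceptional leaf stands for the middle letter $0$, so $W_0$ is then read
rightwards as far as the mirror image of the leftmost letter $0$ that has
been read.  One round therefore replaces $r$ by
\[
 \Phi(r)=\#\{r':G(r')>n_{k+1}-G(r)\}.
\]
The map $\Phi$ is nondecreasing, and $\Phi(j+1)\ge j+1$ because
$2G(j+1)>n_{k+1}$.  Hence $r$ rises to the least value $r\ge j+1$ with
$\Phi(r)\le r$, and stays there.  For $r<n_0$, the inequality
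$\Phi(r)\le r$ is equivalent to $G(n_0-r)+G(r)\le n_{k+1}$.  Thus $r$
reaches $n_0$ exactly when the strand is primitive.  If it does, the next
round uses all the remaining blocks.  If it does not, the last block of
$Y_{k+2}$ is never used.

\smallskip\noindent\emph{The weight.}
For $1\le i\le k$, the children include $n_i$ letters $i$.  They also
include $j+1$ letters $0$ and $n_{k+1}-\kappa_{k+1}=j'-e$ letters $k+1$.
A forest with $m$ edges therefore corresponds to a strand of weight
$x^{m+e-1}$.  The forest consists of the $k+1$ edges of its leftmost
branch, an arbitrary ordered tree at each of the $k+1$ non-leaf vertices
of that branch, and $2e$ further trees.  Consequently
\[
 \mathcal P_k=\sum_{e\ge0}x^{k+e}(1+t)^{k+1+2e}
 =\frac{x^k(1+t)^{k+1}}{1-t}.\qedhere
\]
\end{proof}

For the first strand of Figure~\ref{fig:frame}, the words
$Y_1,\ldots,Y_6$, divided into blocks, are
\[
 34\,|\,4\,|\,34,\qquad 223\,|\,23,\qquad 12\,|\,2\,|\,12,\qquad
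 01\,|\,01,\qquad 10,\qquad 1,
\]
and $Y_7,Y_8$ are empty.  Here $e=1$, the generations have sizes
$3,2,3,2,2,1$, and the weight is $x^{10}$.

\section{Proof of the generating function}\label{sec:conclusion}

Since $x^k(1+t)^{2k}=z$, equation~\eqref{eq:product} and
Propositions~\ref{prop:S} and~\ref{prop:P} give
\[
 V_k=\frac{(1+t)^4z(1+z)}{(1-t)^2(1-t^2z^2)}
 =\frac{(1-t^2)z(1+z)}{(1-4x)^{3/2}(1-t^2z^2)}.
\]
Adding the series of Proposition~\ref{prop:U}, as in~\eqref{eq:split}, we
obtain
\[
 E_k=\frac{2(1+t)z+(1+3t^2)z^2}{(1-4x)^{3/2}(1-t^2z^2)}.
\]
Proposition~\ref{prop:reduction} and~\eqref{eq:DV} now yield
\begin{equation}\label{eq:Q}
 Q_k=\frac{x^2(1-6x+11x^2-4x^3)}{(1-4x)^2}
 -\frac{x^4}{(1-4x)^{3/2}}\cdot
 \frac{4+4(1+t)z+2(1+t^2)z^2}{1-t^2z^2}.
\end{equation}

It remains to remove $t$.  The recurrences for $d_i$ and $r_i$ have the
solutions
\[
 d_i=\frac{1-t^{2i+2}}{(1-t^2)(1+t)^{2i}},\qquad
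 r_i=\frac{1+t^i}{(1+t)^i},
\]
so $r_k^2/d_k=(1-t^2)(1+z)^2/(1-t^2z^2)$.  The last fraction
in~\eqref{eq:Q} is therefore $r_k^2/d_k+N/(1-t^2z^2)$, where
\[
 N=3+t^2+2(1+t)^2z+(1+3t^2)z^2.
\]
We have $4-8x=4(1+t^2)/(1+t)^2$ and $1-4x+8x^2=(1+6t^2+t^4)/(1+t)^4$.
It follows that
\begin{multline*}
 (1+t)^{2k+2}\bigl\{(4-8x)d_k-(1-4x+8x^2)d_{k-1}+2x^k\bigr\}\\
 =\frac{4(1+t^2)(1-t^2z^2)-(1+6t^2+t^4)(1-z^2)}{1-t^2}+2(1+t)^2z=N.
\end{multline*}
Also $\sqrt{1-4x}/(1-t^2z^2)=1/\bigl((1+t)^{2k+2}d_k\bigr)$.  Hence
\[
 Q_k+\frac{x^4r_k^2}{(1-4x)^{3/2}d_k}
 =\frac{x^2}{(1-4x)^2d_k}
 \left((1-6x+11x^2-4x^3)d_k-\frac{x^2N}{(1+t)^{2k+2}}\right).
\]
Substituting the expression in braces for $N/(1+t)^{2k+2}$ turns the last
factor into
\[
 (1-6x+7x^2+4x^3)d_k+x^2(1-4x+8x^2)d_{k-1}-2x^{k+2}=p_k,
\]
and Theorem~\ref{thm:main} follows.\qed

\end{document}
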